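# Polarization of a dark spin cluster in diamond at the spectral resolution limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nitrogen-vacancy (NV) centre can polarize the dark spins around it, but how fast can it do so when the cluster is large? We answer this question, up to logarithmic factors, for every set of secular couplings under global control of the dark spins. If the couplings are separated from each other and from zero by δ, all *n* spins can be polarized in time δ⁻¹ polylog *n*, which is essentially the time needed to address one of them. In general, the number of spins left unpolarized after time *T* is set by the number that cannot be resolved at frequency 1/*T*. No protocol does better in the absence of dark–dark interactions. The method works at any nonzero NV readout contrast and also gives parallel single-shot readout of the cluster.

---

Dark electron spins near an NV centre become useful for sensing once they are polarized [1]. Knowles, Kara and Atatüre polarized, read out and located a cluster of three nitrogen spins, with individual polarizations of up to 72% [2]. Later experiments initialized and controlled a few selected defects [3], and a dense NV network has polarized a nitrogen ensemble to about 7% [4]. There are two obstacles to polarizing a large cluster. Collective spin exchange stalls in dark states [5]. Selective addressing avoids them, but takes a time of order *n*/δ for *n* couplings spaced by δ.

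Numerical studies show that dark states can be emptied by alternating resonant and dispersive coupling [6], or by counterdiabatic sweeps [7]. For the latter, a master equation suggests a duration linear in *n* at fixed bandwidth. Repeated measurements can polarize a bath by postselection [8], and feedback can narrow its total magnetization [9]. To our knowledge, none of these approaches comes with a proved, near-optimal time for an arbitrary cluster. In this Letter we give a protocol that does, together with the matching lower bound. It combines multiplexing by sign patterns, as in Hadamard spectroscopy [10] and count sketches [11], with weak measurements of many spins at once [12]. The new ingredient is a multiscale pulse schedule that repairs its own damage.

*Cluster model and speed limit.*—We take two NV levels, |0⟩ and |1⟩, and *n* dark spins that share one resonance line. In the rotating frame, with ħ = 1 and P = |1⟩⟨1|,

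$$
H=P\sum_j\frac{\Delta_j}{2}\sigma_j^z+\sum_{i<j}J_{ij}\left(3\sigma_i^z\sigma_j^z-\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j\right).\tag{1}
$$

The Δ_j are known, for example from the interferometry of Ref. [2]. We allow instantaneous NV rotations, identical instantaneous rotations of all dark spins, instantaneous NV readout and reset, and classical feedback. Each readout result ±1 is flipped independently with probability (1−C)/2, where 0 < C ≤ 1 is the contrast. Relaxation is neglected.

The cluster starts maximally mixed. Let ν_j be the final probability that spin *j* points up, so that its polarization is p_j = 1 − 2ν_j, and let 𝒩 = Σ_j ν_j. A spin is *δ-resolved* if its coupling is at distance at least δ from zero and from every other coupling. We write u(δ) for the number of spins that are not δ-resolved.

**Theorem 1.** If J = 0, every protocol of duration at most T leaves 𝒩 ≥ u(1/(2T))/48.

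*Proof.* Set δ = 1/(2T). Purify the initial state and keep all measurements and random choices coherent.

Suppose that |Δ_i − Δ_j| < δ. Replacing both couplings by their mean changes H by less than δ/2 in norm, so it changes the final state vector by at most 1/4. The modified process conserves the singlet component of the pair, which has norm 1/2. The true singlet probability is therefore at least 1/16, and hence ν_i + ν_j ≥ 1/16.

If instead |Δ_j| < δ, compare with Δ_j = 0. That spin then stays maximally mixed, so ν_j ≥ (1/√2 − 1/4)² > 1/16.

Sum one such inequality for each unresolved spin, always choosing as its partner a neighbour in the ordered list of couplings. Each ν appears at most three times. ∎

This is the familiar obstruction of nearly degenerate pairs, and a similar pairwise bound is known for qubit reset [13]. There is also a standard counting limit. A protocol with *r* readouts or resets has at most 2^{r+1} Kraus operators for each choice of classical randomness. It therefore prepares |↓…↓⟩ with probability at most 2^{r+1−n}.

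*Cluster polarization.*—Both limits can be reached up to logarithms. For 0 < ε < 1, let Λ = log₂(2n/(Cε)). All implied constants below are absolute.

**Theorem 2.** For any couplings Δ_j and J_ij and any δ > 0, there is a protocol with

$$
\text{duration }O\!\left(\frac{\Lambda^9}{C^2\delta}\right),\qquad \text{number of readouts }O\!\left(\frac{n\Lambda^4}{C^2}\right),
$$

that leaves 𝒩 ≤ u(δ) + ε. With probability at least 1 − ε, every spin in a predetermined set of at least n − 2u(δ) spins points down.

In particular, a cluster with u(δ) = 0 is polarized completely. For J = 0, the optimum 𝒩_*(T) over all protocols of duration T satisfies

$$
\frac1{48}\,u\!\left(\frac1{2T}\right)\le\mathcal N_*(T)\le u\!\left(\frac{c\Lambda^9}{C^2T}\right)+\varepsilon,\tag{2}
$$

with an absolute constant *c*. The upper bound holds for all J.

The protocol uses one type of composite pulse, constructed in Sec. S1.

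**Lemma 1.** For w > 0 and 0 < η < 1/2 there is a probability density κ_w, supported on [−w, w], with the following property. Given a step function φ with |φ| ≤ π, all spins *j* can be rotated about a common axis by the angles (φ∗κ_w)(Δ_j). This takes time O(w⁻¹log²(1/η)) and has operator-norm error at most η per spin. The pulse can be made independent of the NV state. It can also be made conditional, in which case every angle becomes (φ∗κ_w)(0) when the NV is in |0⟩.

We call φ the *profile* and *w* the *edge width*. Sharp patterns are slow and coarse patterns are fast. We therefore superpose random inversion patterns on all scales and renew the coarse ones more often. Each spin then receives its own sign sequence, while every scale costs about the same time.

A spin lying on a soft edge is scrambled, even if it has already been measured. However, as fewer spins remain unknown, fewer measurements are needed and the edges can be sharpened. The damage then stays a small fraction of what is being learned.

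The protocol proceeds in stages. Write u = u(δ). Let R be the set of resolved spins whose σ^z values are unknown, and let k = |R|. Initially R contains all resolved spins. While k > u, we perform the following stage, with L = ⌊log₂k⌋ + 1.

1. **Cells.** Order R by coupling. At level l = 1, …, L, cut the frequency axis at Δ_i + δ/2 for each i ∈ R whose rank is divisible by 2^l. The resulting intervals are the level-*l* cells, and their edge width is w_l = 2^lδ/(32L). The level-0 cells are the intervals |Δ − Δ_j| < δ/2 with j ∈ R, and w₀ = δ/4.

2. **Damaged and active spins.** Let D be the set of resolved spins lying within w_l of a level-*l* cut for some l ≥ 1. Let A be the union of R, D and the unresolved spins.

3. **Sign patterns.** A *run* has M = K2^L steps. At each level l = 0, …, L, divide it into K2^l blocks of length 2^{L−l}. Give every cell an independent random sign in every block. The profile is π on cells with negative sign and zero elsewhere. At each block boundary, apply an NV-independent x pulse whose profile is the new profile minus the old one. The profile is zero before and after the run.

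   A resolved spin outside D is rotated only by multiples of π. At step *m*, its σ^z has been multiplied by the product χ_m of the signs of its cells.

4. **Contacts.** At each step, prepare the NV in |+⟩ = (|0⟩ + |1⟩)/√2 and apply a conditional z pulse. Its profile is −2g for |Δ| > w_* and zero otherwise, and its edge width is w_* = kδ/32. This implements

$$
\exp\Big(iP\sum_i f_i\sigma_i^z\Big),\qquad 0\le f_i\le g,\qquad f_i=g\ \text{ if }|\Delta_i|\ge2w_* .\tag{3}
$$

   The spins outside A have recorded values, so we cancel their phase by an NV rotation. We then measure the NV Pauli operator τ^y and record the result s_m.

5. **Votes.** For j ∈ R∖D, let B_l(j) be the set of spins of A within w_l of the level-*l* cell of *j*. Define λ_j = Σ_{l=1}^L |B_l(j)|/2^l. We call *j* a *target* if |Δ_j| ≥ 2w_* and λ_j ≤ 48L. Each run votes for the sign of Y = C⁻¹Σ_m χ_m s_m, where χ_m is the sign sequence of *j*. We record the majority of *q* runs as the value of σ_j^z.

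The next set R consists of D and those members of the old R that were not targets. We take *q* odd and

$$
g^2=\frac{2^{-12}}{qk},\qquad K=2^{20}q\,\lceil L^2+C^{-2}\rceil .\tag{4}
$$

After the last stage, one pulse of edge width δ/4 inverts all known spins recorded as up. All the sets above are fixed in advance by the couplings.

For the analysis we use a *reference process*, in which the pulses are exact and the contacts act only on A. The next two lemmas are proved in Secs. S2 and S3.

**Lemma 2.** We have |A| ≤ 3k, and the next set R has at most 3k/8 members.

**Lemma 3.** In the reference process, the record of each target disagrees with its σ^z with probability at most e_q = (q+1)²2^{−q}.

*Proof of Theorem 2.* By Lemma 2 there are at most log₂n + 1 stages, and at most 2u spins remain unknown.

The σ^z value of a known spin is conserved from stage to stage until that spin enters D. In the reference process, the probability that any current record is wrong is thus at most ne_q. With exact pulses, the actual and reference stages coincide on the subspace where all current records are right. Telescoping over the stages shows that the two purified final states differ in norm by at most 2(log₂n + 1)√(ne_q).

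A choice q = O(Λ) makes both errors smaller than ε/(10n). The number of composite pulses is polynomial in n, Λ and 1/C, so log(1/η) = O(Λ) does the same for the accumulated pulse errors. In the reference process the unknown spins end maximally mixed (Sec. S3) and contribute at most *u* to 𝒩. This proves both polarization statements.

In one run, level *l* uses K2^l + 1 pulses, each of duration O(LΛ²/(2^lδ)). The contacts take a total time O(MΛ²/(kδ)) = O(KΛ²/δ). A run therefore lasts O(KL²Λ²/δ) = O(Λ⁷/(C²δ)). Multiplying by *q* and by the number of stages gives the stated duration. A stage uses qM = O(kΛ⁴/C²) readouts, and *k* decreases geometrically. ∎

*Cluster readout.*—A single stage is a parallel nondestructive measurement. Suppose that u(δ) = 0 and 0 < γ < 1. For any initial state, we can then measure the individual σ^z values of at least (1 − γ)n spins in one shot. This takes time O(Λ⁸/(γC²δ)), and all the values are correct with probability at least 1 − ε.

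To see this, first apply an independent, known, random Pauli operator to each spin. Two pulses of edge width δ/4 suffice, and the averaged state is maximally mixed. Now run one stage with w_* and all w_l, l ≥ 1, multiplied by γ. The counting in Sec. S2 excludes at most γn/4 spins through D and the condition on |Δ_j|. None is excluded through λ_j, because |B_l(j)| ≤ 2^l + 2(w_l/δ + 1). Apply Lemma 3 and undo the Pauli operators. The same randomization extends Theorem 2 to arbitrary initial states when u(δ) = 0.

*Random clusters.*—For spins placed uniformly in three dimensions, the dipolar law gives couplings with density Δ₀/(2Δ²) above a cutoff |Δ| ≥ Δ₀. Draw n ≥ 2 of them independently. For δ ≤ Δ₀/n,

$$
\frac{(n-1)\delta}{72\Delta_0}\le\frac{\mathbb E\,u(\delta)}{n}\le\frac{(n-1)\delta}{\Delta_0}.\tag{5}
$$

The upper bound is a union bound. For the lower bound, a spin has |Δ| ≤ 2Δ₀ with probability 1/2. Each other spin then falls within δ of it with probability at least δ/(18Δ₀), and we use 1 − e^{−x} ≥ x/2 for 0 ≤ x ≤ 1.

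At fixed contrast and for T ≥ n/Δ₀, Eqs. (2) and (5) give a mean polarization deficit of order n/(Δ₀T), up to logarithms. This is attainable for all J and optimal for J = 0. One-by-one addressing needs a time of order n/Δ₀ for each typical spin, and so of order n²/Δ₀ for a fixed fraction of the cluster.

*Conclusions.*—Within the model of Eq. (1), spectral resolution governs the polarization time. The number of spins enters only through that resolution and through logarithms. Dark states and poor NV readout place no further ceiling on the final polarization.

These are theoretical scaling results. The constants and logarithmic powers are large, so the protocol offers no practical gain for a three-spin cluster, and it does not improve the localization achieved in Ref. [2]. Theorem 1 rules out a better guarantee valid for all J. It does not exclude faster polarization of particular clusters by spin diffusion, or by the excited-state exchange of Ref. [2]. Including relaxation and the disturbance caused by optical readout remains open.

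## Supplemental Material

### S1. Selective pulses

**Removing the dark–dark interaction.** Use global pulses to cycle the z axis of Eq. (1) through three orthogonal directions [14]. The three dipolar terms sum to zero. The first term averages to a precession about the body diagonal, with its rate reduced by √3. By the Lie–Trotter formula, faster cycling makes the error arbitrarily small at fixed duration.

We can thus precess every spin at a rate Δ_j about any common axis, with a constant time overhead, conditional on the NV being in |1⟩. In state |0⟩ the spins behave as if Δ_j = 0. Inverting the NV at the middle and end of each delay makes the precession independent of the NV state, at the cost of another factor of two.

**Factorization.** We use the Shinnar–Le Roux factorization in the following form [15]. Let U(t) be a matrix Laurent polynomial of degree *d* and definite parity, with values in SU(2) for |t| = 1. Then

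$$
U(t)=U_0\prod_{i=1}^d\left[tE_i+t^{-1}(1-E_i)\right],
$$

where U₀ ∈ SU(2) and the E_i are rank-one projectors. For t = e^{iΔh/2}, each factor is a precession of duration *h*.

**Proof of Lemma 1.** Let h = π/(max_j|Δ_j| + w), x = Δh and v = ⌈π²/(wh)⌉. For a positive integer *a*, consider on [−π, π] the nonnegative trigonometric polynomial

$$
\left[\frac{\sin(vx/2)}{v\sin(x/2)}\right]^{2a}.
$$

Its degree is below *av*. It is at least (2/π)^{2a} for |x| ≤ π/v, and at most (π/(v|x|))^{2a} everywhere. Integrating these bounds shows that a fraction at most π4^{−a} of its mass lies outside |x| ≤ wh. Let κ_w be its normalized restriction to this window, written as a function of Δ.

Restrict φ to |Δ| ≤ π/h and convolve it periodically with the full normalized kernel. The result is a real trigonometric polynomial φ̃ with |φ̃| ≤ π. It agrees with φ∗κ_w to within O(4^{−a}) at every Δ_j and at zero.

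Let α be the Taylor polynomial of order *a* of e^{−iφ̃/2}, rescaled by a factor 1 − O(2^{−a}) so that |α| ≤ 1. Its degree is at most a²v. The Fejér–Riesz theorem provides a trigonometric polynomial β, with the same degree bound, such that |α|² + |β|² = 1. The matrix

$$
\begin{pmatrix}\alpha&\beta\\-\bar\beta&\bar\alpha\end{pmatrix}
$$

is within O(2^{−a/2}) of the desired z rotation. Its factorization uses a precession time of at most 2a²vh = O(a²/w). Take a = O(log(1/η)). Other axes follow by a global rotation. ∎

### S2. Counting

Every cut is at least δ/2 from every resolved spin. If w_l < δ/2, a level-*l* cut therefore damages no resolved spin. Otherwise it damages at most 2w_l/δ + 1 ≤ 4w_l/δ of them. There are at most k/2^l cuts at level *l*, so

$$
|D|\le\sum_{l=1}^L\frac{k}{2^l}\,\frac{4w_l}{\delta}=\frac k8 .
$$

Since u < k, this gives |A| ≤ 3k. The number of resolved spins with |Δ| < 2w_* is at most 4w_*/δ = k/8.

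For l ≥ 1, a level-*l* cell containing a spin of R∖D is longer than 2w_l. Any point is within w_l of at most two such cells, and each cell contains at most 2^l members of R. Hence

$$
\sum_{j\in R\setminus D}|B_l(j)|\le 2^l\cdot2|A|\le 6k\,2^l,\qquad \sum_{j\in R\setminus D}\lambda_j\le6kL .
$$

At most k/8 spins can therefore have λ_j > 48L. The three excluded sets together have at most 3k/8 members, which proves Lemma 2. ∎

### S3. Readout error

Give each contact its own copy of the NV, and defer all measurements. Let ξ_m = ±1 denote the eigenvalue of τ_m^z. In the reference process, for fixed signs and fixed ξ, the dark spins evolve by a product of single-spin unitaries. Their state, averaged over the records, therefore stays maximally mixed.

**One run.** Fix a target *j* and write z = σ_j^z, which is conserved over a run. In the Heisenberg picture referred to the start of the run, the operator Σ_{i∈A} f_iσ_i^z at contact *m* is

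$$
F_m=g\chi_m z+G_m,\qquad G_m=\sum_{i\in A\setminus\{j\}}f_i\,\mathbf n_i(m)\cdot\boldsymbol\sigma_i .
$$

The unit vector **n**_i(m) depends only on ξ₁, …, ξ_{m−1} and, at each level *l*, on the signs of cells within w_l of Δ_i.

The measured operator becomes cos F_m τ_m^y + sin F_m τ_m^x. On |+⟩^{⊗M} this acts as sin F_m − iξ_m cos F_m, and squared norms become averages over independent uniform ξ_m. Below, 𝔼 includes this average and the average over the signs.

Let ψ be any normalized input vector, possibly entangled with other registers. The independent readout errors add at most M/C² to the second moment, so

$$
\mathbb E\,(Y-zM\sin g)^2\le \frac M{C^2}+3\sum_{i=1}^3\mathbb E\|X_i\psi\|^2,\tag{S1}
$$

where

$$
X_1=z\sin g\sum_m(\cos G_m-1),\qquad X_2=\cos g\sum_m\chi_m\sin G_m,\qquad X_3=-i\sum_m\chi_m\xi_m\cos F_m .
$$

Using 1 − cos x ≤ |x| gives ‖X₁ψ‖² ≤ g²M Σ_m‖G_mψ‖². The terms of X₃ψ are orthogonal on average, because F_m depends only on earlier ξ. Hence 𝔼‖X₃ψ‖² ≤ M.

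For X₂, note that the sets B_l = B_l(j) are nested, with B₀ = {j} and B_L = A. Let G_m^{(l)} be the part of G_m from spins outside B_l, and set W_m^{(l)} = G_m^{(l−1)} − G_m^{(l)}. Then

$$
\sin G_m=\sum_{l=1}^L S_m^{(l)},\qquad S_m^{(l)}=\sin G_m^{(l-1)}-\sin G_m^{(l)} .
$$

At fixed *m* these operators commute, so ‖S_m^{(l)}ψ‖ ≤ ‖W_m^{(l)}ψ‖.

The operator S_m^{(l)} involves only spins outside B_{l−1}. It is therefore independent of all signs of the level-(l−1) cell of *j*, whereas χ_m contains the current one of those signs as a factor. Different level-(l−1) blocks thus contribute orthogonally to Σ_m χ_m S_m^{(l)}ψ. Applying the Cauchy–Schwarz inequality within each block, and then over *l*, gives

$$
\mathbb E\|X_2\psi\|^2\le L\sum_{l=1}^L2^{L-l+1}\sum_m\mathbb E\|W_m^{(l)}\psi\|^2 .
$$

A vote can fail only if |Y − zM sin g| ≥ M sin g. Since sin²g ≥ g²/2, Eq. (S1) and Markov's inequality give

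$$
\Pr(\text{vote fails})\le\frac{8}{C^2g^2M}+\langle\psi|Q|\psi\rangle,\tag{S2}
$$

$$
Q=\frac6M\sum_m\mathbb E\,G_m^2+\frac{12L}{g^2M^2}\sum_{l=1}^L2^{L-l}\sum_m\mathbb E\,\big(W_m^{(l)}\big)^2 .
$$

By Eq. (4) and M ≥ Kk, the first term of Eq. (S2) is at most 1/32. The operator Q is positive, acts only on A∖{j}, and is the same for every run of the stage.

**Majority vote.** Successive runs are not independent, because the unresolved spins cannot be randomized individually between them. We show instead that Q is small outside a subspace of exponentially small weight.

Let ‖·‖_q be the Schatten norm defined with the normalized trace. For a set *I* of spins, the spectrum of V = Σ_{i∈I} f_i **n**_i·**σ**_i is that of a sum of independent signs with weights f_i. Khintchine's inequality therefore gives ‖V²‖_q ≤ 2qg²|I|. The triangle inequality, Lemma 2 and Eq. (4) then yield

$$
\|Q\|_q\le2q\left(6g^2|A|+\frac{12L\lambda_j}{K}\right)\le36qg^2k+\frac{1152\,qL^2}{K}<\frac1{64}.
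$$

Let Π project onto the eigenvalues of Q that are at most 1/32. By Markov's inequality, 1 − Π has weight at most 2^{−q} in the maximally mixed state. For any input in the range of Π, a vote fails with probability at most 1/16.

Insert Π before each of the *q* runs. The unmodified process has a maximally mixed cluster at the start of every run. Telescoping therefore shows that the insertions change the final purified vector by at most q2^{−q/2} in norm.

The projector onto a failed vote involves only that run's registers and *z*. It commutes with Π and with all later runs. In the modified vector, each pattern with at least q/2 failed votes consequently has weight at most 16^{−q/2}. There are at most 2^q such patterns, so their total weight is at most 2^{−q}. In the unmodified process, the majority is thus wrong with probability at most

$$
\left(2^{-q/2}+q\,2^{-q/2}\right)^2=e_q .
$$

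This proves Lemma 3. ∎
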